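\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\BB}{\mathbb{B}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Brezis-Nirenberg problem]{Counting the positive solutions of\\ the Brezis-Nirenberg problem in $C^1$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact number of positive solutions of $-\Delta u=u^{\frac{N+2}{N-2}}+\e u$ in $H^1_0(\Omega)$ for small $\e>0$. Cao, Luo and Peng found this number for $N\ge6$, in smooth domains where the problem with $\e=0$ has no solution. We treat every $N\ge4$ and every bounded $C^1$ domain satisfying a nondegeneracy condition, which we prove to be generic. The problem with $\e=0$ may have solutions.

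We also show that the number is odd, and that every odd number occurs in a smooth star-shaped domain. Finally, $C^1$ cannot be weakened to Lipschitz: in a suitable nondegenerate star-shaped Lipschitz domain there are solutions with any number of peaks, and the number of solutions tends to infinity as $\e\to0$.
\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} Critical exponent, Exact multiplicity, Generic domain, Lipschitz domain, Green's function

\noindent{\bf Mathematics Subject Classification:} 35A02 $\cdot$ 35B33 $\cdot$ 35B44 $\cdot$ 35J08 $\cdot$ 35J61}

\section{Introduction and main results}

This paper deals with the number $\mathcal N(\e)$ of solutions of the Brezis-Nirenberg problem
\begin{equation}\label{BN}
\begin{cases}
-\Delta u=u^{p}+\e u,\quad u>0,&\text{in }\Omega,\\
u=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $N\ge4$, $p=\frac{N+2}{N-2}$, $\e>0$ is small and $\Omega\subset\R^N$ is a bounded domain, at least Lipschitz. Solutions are taken in $H^1_0(\Omega)$, and each of them is continuous on $\bar\Omega$.

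Brezis and Nirenberg \cite{BN} showed that \eqref{BN} is solvable for $0<\e<\lambda_1$, where $\lambda_1$ is the first Dirichlet eigenvalue. For $\e=0$ there is no solution in a star-shaped domain \cite{Po}, and there is one if $\Omega$ has nontrivial reduced $\mathbb Z_2$-homology \cite{BC}. The solutions which blow up as $\e\to0$ are governed by the Green's function of $\Omega$. We write
\[
G(x,y)=S(x,y)-H(x,y),\qquad S(x,y)=c_N|x-y|^{2-N},\qquad R(x)=H(x,x),
\]
where $S$ is the fundamental solution of $-\Delta$ and $R$ is the Robin function. Solutions with one peak were studied by Rey \cite{Rey} and Han \cite{Han}, and their uniqueness for $N\ge5$ by Glangetas \cite{Gl}. Solutions with several peaks were constructed by Musso and Pistoia \cite{MP} for $N\ge5$, and by Pistoia, Rago and Vaira \cite{PRV} for $N=4$.

Some notation is needed to describe them. Let $\Omega^k_*$ be the set of $k$-tuples of distinct points of $\Omega$, and put
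\[
E_k(x,\Lambda)=\big(M_k(x)\Lambda,\Lambda\big)=\sum_iR(x_i)\Lambda_i^2-\sum_{i\ne j}G(x_i,x_j)\Lambda_i\Lambda_j,\qquad (x,\Lambda)\in\Omega^k_*\times(0,\infty)^k .
\]
With $q=\frac4{N-2}$, define
\[
\Sigma_k=\Big\{\omega\in(0,\infty)^k:\sum_i\omega_i^q=1\Big\},\qquad \Phi_k=E_k\big|_{\Omega^k_*\times\Sigma_k}.
\]
For $k\ge1$ let $T_k$ be the set of critical points of $\Phi_k$ at which $\Phi_k>0$, taken up to relabelling of the indices. Let $T_0$ be the set of solutions of \eqref{BN} with $\e=0$. We also set
\[
U_{x,\mu}(y)=\Big(\frac{\sqrt{N(N-2)}\,\mu}{\mu^2+|y-x|^2}\Big)^{\frac{N-2}2},\qquad A=\int_{\R^N}U_{0,1}^p,\qquad B=\int_{\R^N}U_{0,1}^2\quad(N\ge5).
\]
For $N\ge5$ the usual reduced function is $\Psi_k=A^2E_k-B\sum\Lambda_i^q$. Writing $\Lambda=t\omega$ shows that its critical points correspond to the elements of $T_k$, and that nondegeneracy is preserved.

Cao, Luo and Peng \cite[Theorem 1.3]{CLP} proved that $\mathcal N(\e)=\sum_{k\ge1}\sharp T_k$ for small $\e$. They assume that $N\ge6$, that $\Omega$ is smooth, that the critical points are nondegenerate with $M_k$ positive definite, and that $T_0=\emptyset$ (their Assumption A). They leave $N=5$ open. Later K\"onig and Laurain \cite{KL} described all blow-up sequences for $N\ge4$, without counting them. Gao and Ma \cite{GM} obtained a count under Assumption A for certain superlinear perturbations. Spectral properties of concentrating solutions are studied in \cite{YZ,CYZ}, a refined one-bubble analysis is given in \cite{HLWW}, and counting results for the slightly subcritical equation are in \cite{LWZ}.

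We call $\Omega$ \emph{nondegenerate} if the following two conditions hold.

\smallskip
\noindent\textbf{(H1)} For each $u\in T_0$, the operator $-\Delta-pu^{p-1}$ has trivial kernel in $H^1_0(\Omega)$.

\noindent\textbf{(H2)} For each $k\ge1$, zero is not a critical value of $\Phi_k$, and all points of $T_k$ are nondegenerate critical points.
\smallskip

Our first result covers $N=4$ and $N=5$, drops Assumption A, and needs only a $C^1$ boundary.

\begin{Thm}\label{th1}
Let $N\ge4$ and let $\Omega$ be a nondegenerate bounded $C^1$ domain. Then $\bigcup_{k\ge0}T_k$ is finite. For small $\e>0$ all solutions of \eqref{BN} are nondegenerate, and
\[
\mathcal N(\e)=\sharp T_0+\sum_{k\ge1}\sharp T_k .
\]
This number is odd.
\end{Thm}

Some hypothesis is necessary. In an annulus the least energy solutions have one peak for small $\e$, so rotations produce infinitely many solutions. For most domains, however, nothing has to be assumed.

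\begin{Thm}\label{th2}
Let $N\ge4$, $m\ge3$, and let $\Omega$ be a bounded $C^m$ domain. Then $(id+\psi)\Omega$ is nondegenerate for all $\psi$ in a residual subset of a neighbourhood of $0$ in $C^m(\bar\Omega,\R^N)$.
\end{Thm}

The generic Morse property of $\Psi_k$ is due to Bartsch, Micheletti and Pistoia \cite{BMP}, and our argument for (H1) is that of Saut and Temam \cite{ST}. The additional point here is the exclusion of the critical value zero.

Next we show that parity is the only general restriction on the count.

\begin{Thm}\label{th3}
Let $N\ge4$ and let $n$ be an odd positive integer. There is a nondegenerate, smooth, strictly star-shaped domain in which $\mathcal N(\e)=n$ for all small $\e>0$.
\end{Thm}

For $n\ge3$ our domains are not convex. This answers the question in \cite[Remark 1.4]{CLP}, which asks for a nonconvex domain having both Assumption A and nondegenerate critical points. Our last result shows that Theorem \ref{th1} is false for Lipschitz domains, even under Assumption A.

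\begin{Thm}\label{th4}
Let $N\ge4$. There is a nondegenerate bounded Lipschitz domain, star-shaped with respect to a ball, such that $T_k\neq\emptyset$ for every $k\ge1$. In this domain, for every $k$, problem \eqref{BN} has a $k$-peak solution when $\e$ is small. In particular $\mathcal N(\e)\to\infty$ as $\e\to0$.
\end{Thm}

The proof also gives, for each $k$, a smooth strictly star-shaped domain with $k$-peak solutions. For $k\ge2$ this is impossible in convex domains \cite{GT}, and it is left open for star-shaped ones in \cite{KL}.

\begin{Rem}\label{rem}\rm
(i) At a critical point of $\Phi_k$ we have
\begin{equation}\label{lagr}
R(x_j)\omega_j-\sum_{i\ne j}G(x_i,x_j)\omega_i=\Phi_k(x,\omega)\,\omega_j^{q-1}.
\end{equation}
Pairing this with the positive first eigenvector of $M_k$ shows that $M_k$ is positive definite exactly when $\Phi_k>0$. So the first half of (H2) supplies the positivity which \cite{CLP} needs at every limit of concentration points. We too need (H2) only at such limits, provided that only the nondegenerate points of $T_k$ are counted.

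(ii) We give no formula for degenerate domains. We also do not decide whether $\mathcal N(\e)$ is infinite for a fixed $\e$ in Theorem \ref{th4}.
\end{Rem}

Our compactness argument combines Hardy's inequality, a Harnack inequality of Schoen's type, and two local Pohozaev identities. With $\mathcal P(u)=\frac{u^{p+1}}{p+1}+\frac\e2u^2$, these identities read
\begin{gather}
\int_{\partial B_r}\Big(\partial_\nu u\,\nabla u-\frac12|\nabla u|^2\nu+\mathcal P(u)\nu\Big)=0,\label{P1}\\
\int_{\partial B_r}\Big(r(\partial_\nu u)^2-\frac r2|\nabla u|^2+\frac{N-2}2u\,\partial_\nu u+r\mathcal P(u)\Big)=\e\int_{B_r}u^2 .\label{P2}
\end{gather}
In \cite{CLP} local uniqueness comes from applying such identities to the difference of two solutions, and the error terms are too large when $N=5$. We use instead a Lyapunov-Schmidt reduction as in \cite{Rey,MP}, but we move the peaks by diffeomorphisms of $\Omega$, a device familiar from gluing constructions. Differentiating in the position of a peak then costs no power of its width, so the reduced energy can be expanded in $C^2$ for all $N\ge4$.

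Section \ref{s2} contains the blow-up analysis, and Section \ref{s3} the reduction. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s4}, and Theorems \ref{th3} and \ref{th4} in Section \ref{s5}. Two lemmas on Green's functions are postponed to Section \ref{s6}, and the basic estimates on bubbles to Appendix \ref{app}.

We write $\|\cdot\|$ for the norm of $H^1_0(\Omega)$, and $PU$ for the function in $H^1_0(\Omega)$ with $\Delta PU=\Delta U$. The letters $c,C$ denote positive constants, and $a\approx b$ means $cb\le a\le Cb$.

\section{Estimates on blow-up solutions in $C^1$ domains}\label{s2}

We use the following inequality of Schoen ($\e=0$), Chen and Lin \cite{CL}, and Li and Zhang \cite{LZ}. If $u>0$ solves $-\Delta u=u^p+\e u$ in $B_{3r}$ with $\e\ge0$, then
\begin{equation}\label{har}
\max_{\bar B_r}u\cdot\min_{\bar B_{2r}}u\le C(N)\,r^{2-N}.
\end{equation}
For $\e>0$, scaling reduces this to the fixed nonlinearity $u^p+u$, which \cite{LZ} covers when $\max_{\bar B_r}u\ge1$. The other case is trivial, since for $\e=1$ the positivity of $u$ forces $r\le C(N)$.

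\begin{Lem}\label{loc}
Let $D\subset\R^N$ be a domain and $B_0\Subset D$ a ball. Suppose that on each compact set $K\subset D$, for large $n$, the function $u_n>0$ solves $-\Delta u_n=u_n^p+\e_nu_n$, where $0\le\e_n\le C$. Put $t_n=\inf_{B_0}u_n$. If $(u_n)$ is not locally bounded, then along a subsequence $t_n\to0$, $\e_n\to0$ and
\begin{equation}\label{three}
\max_Ku_n\le \frac{C_K}{t_n},\qquad\int_Ku_n^p\le C_Kt_n,\qquad \e_n\int_Ku_n^2\le C_Kt_n^2 .
\end{equation}
Moreover, the set $Z$ where $u_n^{p+1}$ concentrates is nonempty and locally finite, and $u_n/t_n\to g>0$ in $C^1_{loc}(D\setminus Z)$, where
\begin{equation}\label{bal}
-\Delta g=\sum_{z\in Z}\Lambda_z\delta_z,\qquad\Lambda_z>0,\qquad\nabla\big(g-\Lambda_zS(z,\cdot)\big)(z)=0\quad(z\in Z).
\end{equation}
\end{Lem}

\begin{proof}
Since $u_n$ is positive and superharmonic, the weak Harnack inequality gives $\min_Ku_n\ge c_Kt_n$ and $\int_K(u_n-\Delta u_n)\le C_Kt_n$. With \eqref{har} this proves the first two bounds in \eqref{three}. Hence $t_n\to0$ along a subsequence on which $u_n$ blows up, and $\int_Ku_n^{p+1}\le C_K$.

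On a ball where $\int u_n^{p+1}$ is small, Moser's iteration bounds $u_n$ in the interior. So we may assume that $u_n$ is locally bounded outside a nonempty, locally finite set $Z$ of atoms of the weak limit of $u_n^{p+1}$. By the linear Harnack inequality, $u_n\le Ct_n$ locally in $D\setminus Z$. Thus we may also assume that $\e_n\to\e_*$, that $u_n^p/t_n\rightharpoonup\sum\Lambda_z\delta_z$, and that $u_n/t_n\to g$ in $L^1_{loc}(D)$ and in $C^1_{loc}(D\setminus Z)$. On a small ball around $z\in Z$ we have $\int u_n^p\ge\int u_n^{p+1}/\max u_n\ge ct_n$, so $\Lambda_z>0$.

The identity \eqref{P2} on this ball gives the third bound in \eqref{three}. Since $g\ge c|y-z|^{2-N}$ near $z$ and $N\ge4$, Fatou's lemma gives $t_n^{-2}\int u_n^2\to\infty$ there. Hence $\e_*=0$. Finally, divide \eqref{P1} by $t_n^2$, let $n\to\infty$, and then let the radius tend to zero. This gives the last identity in \eqref{bal}.
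\end{proof}

Now put $d(y)=\operatorname{dist}(y,\partial\Omega)$ and fix a ball $B_0\Subset\Omega$.

\begin{Lem}\label{bdry}
Let $\Omega$ be of class $C^1$. There is $d_0>0$ such that the functions $u/\inf_{B_0}u$, where $u$ is any solution of \eqref{BN} with $0\le\e<\lambda_1$, are uniformly bounded and equicontinuous on $\{y\in\bar\Omega:d(y)\le d_0\}$.
\end{Lem}

\begin{proof}
Let $c_H>0$ be a constant in Hardy's inequality $c_H\int v^2/d^2\le\int|\nabla v|^2$ on $H^1_0(\Omega)$. It is unchanged by dilations of $\Omega$. We claim that there is $d_1>0$ such that all solutions satisfy
\begin{equation}\label{small}
d^2u^q<c_H/16\quad\text{on }\{d\le d_1\}.
\end{equation}
Suppose not. Then there are solutions $u_n$ for which the minimum $r_n$ of $d$ on the compact set $\{d^2u_n^q\ge c_H/16\}$ tends to zero. Dilate by $1/r_n$ and apply a rigid motion, sending a minimum point to $e_N$ and a nearest boundary point to $0$. We obtain solutions $v_n$, with parameters $\e_n'=\e_nr_n^2\to0$, in domains $\Omega_n$. Since $\partial\Omega$ is $C^1$, these domains converge locally to $\R^N_+$. Let $d_n$ be the distance to $\partial\Omega_n$. Then $v_n(e_N)^q\ge c_H/16$, and
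\[
V_n:=v_n^q+\e_n'\le \frac{c_H}{8d_n^2}\quad\text{on }\{d_n\le1\}.
\]
Put $t_n=\inf_{B_{1/4}(e_N)}v_n$. This sequence is bounded by \eqref{har}.

\emph{Step 1: control near the boundary.} A point $y$ with $\frac14\le d_n(y)\le\frac12$ is joined to $e_N$ by a Harnack chain of $O(\log(2+|y|))$ balls. Use the weak Harnack inequality along the chain, and the linear Harnack inequality near $y$. This gives $v_n(y)\le Ct_n(1+|y|)^{C}$.

Let $\chi=\chi_0(d_n)e^{-\kappa|y|}$, where $\kappa^2=c_H/8$ and the cut-off $\chi_0$ equals $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty)$. Since $w=v_n^2$ satisfies $-\Delta w\le2V_nw$, we have
\[
\int|\nabla(\chi w)|^2\le\int\big(2V_n\chi^2+|\nabla\chi|^2\big)w^2\le\frac{c_H}2\int\frac{\chi^2w^2}{d_n^2}+Ct_n^4 .
\]
By Hardy's inequality, $\int|\nabla(\chi w)|^2\le Ct_n^4$. So on bounded parts of $\{d_n<\frac14\}$, the functions $v_n/t_n$ are bounded in $L^{2(p+1)}$ and the $V_n$ are bounded in $L^N$. By the De Giorgi-Moser boundary estimates, the $v_n/t_n$ are uniformly H\"older continuous on bounded parts of $\{d_n\le\frac18\}$.

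\emph{Step 2: the limit.} Suppose that $(v_n)$ is locally bounded in $\R^N_+$. Then a subsequence converges to a positive solution $v\in C^2(\R^N_+)\cap C(\overline{\R^N_+})$ of $-\Delta v=v^p$ which vanishes on the boundary. By \cite{GS} no such solution exists, whatever its growth at infinity.

Otherwise Lemma \ref{loc} applies, and $e_N\in Z\subset\{y_N\ge1\}$. By Step 1, $g$ vanishes continuously on $\partial\R^N_+$. The Riesz representation therefore gives
\[
g(y)=b\,y_N+\sum_{z\in Z}\Lambda_z\big(S(z,y)-S(\bar z,y)\big),\qquad b\ge0,
\]
where $\bar z$ is the mirror image of $z$. At $y=e_N$ we have $-\partial_NS(\bar z,\cdot)>0$ for every $z\in Z$, and $\partial_NS(z,\cdot)\ge0$ for $z\ne e_N$. This contradicts \eqref{bal} and proves \eqref{small}.

Decrease $d_1$ so that $\lambda_1d_1^2\le c_H/16$. The lemma follows by repeating Step 1 in $\Omega$ itself, with $\chi=\chi_0(d/d_1)$.
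\end{proof}

For smooth domains and $\e_n\to0$, the next statement is contained in \cite{KL}.

\begin{Prop}\label{blow}
Let $\Omega$ be of class $C^1$. Let $u_n$ solve \eqref{BN} with $\e_n\in(0,\lambda_1)$ and $\max u_n\to\infty$. Then, along a subsequence, $\e_n\to0$ and
\begin{equation}\label{dec}
\Big\|u_n-\sum_{i=1}^kPU_{x_{i,n},\mu_{i,n}}\Big\|\to0,\qquad \mu_{i,n}^{\frac{N-2}2}=\tau_n\omega_{i,n},\qquad\e_n\le C\mu_{1,n}^{N-4},
\end{equation}
where $k\ge1$, $\tau_n\to0$, and $(x_n,\omega_n)\to(a,\bar\omega)$ in $\Omega^k_*\times\Sigma_k$.
\end{Prop}

\begin{proof}
By \eqref{har} and Lemma \ref{bdry}, $u_n$ is bounded near $\partial\Omega$. So Lemma \ref{loc} applies in $D=\Omega$ with $Z$ finite. Hence $u_n$ is bounded in $H^1_0(\Omega)$ and tends to zero away from $Z$, uniformly and in $H^1$. We cut off away from $Z$ and apply Struwe's theorem \cite{St}, in the form given in \cite{BC} for nonnegative sequences. It yields the first relation in \eqref{dec}, with centres tending to $Z$ and
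\[
\frac{\mu_{i,n}}{\mu_{j,n}}+\frac{\mu_{j,n}}{\mu_{i,n}}+\frac{|x_{i,n}-x_{j,n}|^2}{\mu_{i,n}\mu_{j,n}}\to\infty\qquad(i\ne j).
\]
Rescaled around the $i$-th bubble, $u_n$ converges weakly to $U_{0,1}$. Therefore
\[
\max u_n\ge c\mu_{i,n}^{-\frac{N-2}2},\qquad\int u_n^p\ge c\mu_{i,n}^{\frac{N-2}2},\qquad\int u_n^2\ge c\mu_{i,n}^2 .
\]
By \eqref{three}, $\mu_{i,n}^{(N-2)/2}\approx t_n$ for all $i$, and $\e_n\le C\mu_{1,n}^{N-4}$.

It remains to separate the centres. Suppose that $l_n=|x_{1,n}-x_{2,n}|\to0$. As $l_n/\mu_{1,n}\to\infty$, we may dilate by $1/l_n$ about $x_{1,n}$ and apply Lemma \ref{loc} in $\R^N$. The new set $Z$ is finite and has at least two points, and $g=b+\sum\Lambda_zS(z,\cdot)$ with $b$ constant. Then \eqref{bal} fails at a point of $Z$ of largest norm.
\end{proof}

\section{Reduction and local uniqueness}\label{s3}

In this section $\Omega$ is any bounded Lipschitz domain. Fix $(a,\bar\omega)\in\Omega^k_*\times\Sigma_k$ and $C_0>0$. Let $\tau,\e>0$ be small, put $\mu=\tau^{2/(N-2)}$, and assume $\e\le C_0\mu^{N-4}$. For $z=(x,\omega,s)$ near $z_0=(a,\bar\omega,0)$, set
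\[
t=\tau e^s,\qquad\mu_i=(t\omega_i)^{\frac2{N-2}},\qquad W_z=\sum_iPU_{x_i,\mu_i}.
\]
The solutions of \eqref{BN} are the nonzero critical points of
\[
I(u)=\int_\Omega\Big(\frac12|\nabla u|^2-\frac\e2u^2-\frac{u_+^{p+1}}{p+1}\Big).
\]

\begin{Prop}\label{red}
There is a neighbourhood $\mathcal U$ of $z_0$ such that, for all small $\tau$ and $\e$, there are functions $u_z\in H^1_0(\Omega)$, $z\in\mathcal U$, and $F\in C^2(\mathcal U)$ with the following properties.

{\rm(i)} $\|u_z-W_z\|\to0$ uniformly as $\tau,\e\to0$. The function $u_z$ solves \eqref{BN} if and only if $F'(z)=0$. In that case $u_z$ is nondegenerate if $F''(z)$ is.

{\rm(ii)} Let $\tau_n,\e_n\to0$ and $z_n\to z_0$, and let $u_n$ be solutions with $\|u_n-W_{z_n}\|\to0$. Then for large $n$ we have $u_n=u_{z_n'}$, where $z_n'\to z_0$.

{\rm(iii)} With errors measured in $C^2(\mathcal U)$,
\begin{equation}\label{exp}
F=\begin{cases}A^2t^2\Phi_k(x,\omega)-B\e t^q+O(\tau^2\mu^{1/2}),&N\ge5,\\[1mm]
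t^2\big(A^2\Phi_k(x,\omega)-16\pi^2\e\log\frac1t-\e h(x,\omega)\big)+O\big(\tau^2(\mu^{1/2}+\e^2)\big),&N=4.\end{cases}
\end{equation}
Here $h$ is a smooth function independent of $\tau$ and $\e$.
\end{Prop}

\begin{proof}
Choose $\chi_i\in C_c^\infty(\Omega)$ with disjoint supports and with $\chi_i=1$ near $a_i$. Put
\[
\Theta_x(y)=y+\sum_i\chi_i(y)(x_i-a_i),\qquad V_z=W_z\circ\Theta_x,
\]
\[
I_x(v)=I(v\circ\Theta_x^{-1})=\int_\Omega\Big(\frac12\mathcal A_x\nabla v\cdot\nabla v-J_x\Big(\frac\e2v^2+\frac{v_+^{p+1}}{p+1}\Big)\Big).
\]
The coefficients $\mathcal A_x$ and $J_x$ are smooth and do not depend on $\tau$ or $\e$.

Let $Z_0=\partial_\mu U_{0,\mu}|_{\mu=1}$ and $Z_l=\partial_lU_{0,1}$ for $1\le l\le N$. Choose $\zeta_l\in C_c^\infty(\R^N)$ with $\int\zeta_lZ_m=\delta_{lm}$. Denote by $\bar\mu_i$ the value of $\mu_i$ at $z_0$, and set
\[
\zeta_{il}(y)=\bar\mu_i^{-\frac{N+2}2}\zeta_l\Big(\frac{y-a_i}{\bar\mu_i}\Big),\qquad X=\Big\{w\in H^1_0(\Omega):\int w\zeta_{il}=0\text{ for all }i,l\Big\}.
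\]
The space $X$ does not depend on $z$.

\emph{Step 1: construction.} Put $r(z)=I_x'(V_z)$ and $\vartheta=\tau(\mu^{1/2}+\e)$. Lemma \ref{A1} gives $\|V_z-V_{z_0}\|\le C|z-z_0|$, and $r=O(\vartheta)$ in $C^2$. By Lemma \ref{A2}, $I''(V_{z_0})$ is uniformly invertible on $X$. Also $I_x''(v)$ is uniformly continuous on bounded sets.

The contraction principle now gives a fixed $\delta>0$ and a fixed $\mathcal U$ with the following property. For $z\in\mathcal U$, the function $\mathcal F(z,w)=I_x(V_z+w)$ has exactly one critical point $w(z)$ in $\{w\in X:\|w\|\le\delta\}$. This point is $C^1$ in $z$, and $\|w(z)\|\le C\vartheta$. Define
\[
u_z=(V_z+w(z))\circ\Theta_x^{-1},\qquad F(z)=2\big(I(u_z)-\beta_k\big),\qquad\beta_k=\frac kN\int_{\R^N}U_{0,1}^{p+1}.
\]

\emph{Step 2: proof of {\rm(iii)}.} We have $\mathcal F=I_x(V_z)+r(z)w+\mathcal Q(z,w)$, where
\[
\mathcal Q=\int\Big(\frac12\mathcal A_x\nabla w\cdot\nabla w-J_x\Big(\frac\e2w^2+n(V_z,w)\Big)\Big),\qquad n(V,w)=\frac{(V+w)_+^{p+1}-V^{p+1}}{p+1}-V^pw .
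\]
Treating the cases $|w|\le V/2$ and $|w|>V/2$ separately, we find
\[
|V^j\partial_V^jn|\le C(V^{p-1}w^2+|w|^{p+1})\quad(j\le2),\qquad|V\partial_V\partial_wn|\le C(V^{p-1}|w|+|w|^p).
\]
Hence \eqref{der} gives $|\partial_z^j\mathcal Q|\le C\|w\|^2$ for $j\le2$, and $\|\partial_z\partial_w\mathcal Q\|\le C\|w\|$. At $w=w(z)$ we have
\[
\tfrac12F'=\mathcal F_z,\qquad\tfrac12F''=\mathcal F_{zz}-\mathcal F_{zw}\mathcal F_{ww}^{-1}\mathcal F_{wz},\qquad\|\mathcal F_{zw}\|\le C\vartheta .
\]
So $F=2(I(W_z)-\beta_k)+O(\vartheta^2)$ in $C^2$. Now \eqref{exp} follows from Lemma \ref{A1}.

\emph{Step 3: proof of {\rm(i)}.} We have $I'(u_z)=\sum c_{il}\tilde\zeta_{il}$ for some constants $c_{il}$, where $\tilde\zeta_{il}=\zeta_{il}(\cdot-x_i+a_i)$. In particular $u_z\in C^3(\Omega)$. Since $\Theta_x=id$ near $\partial\Omega$, the map $z'\mapsto(V_{z'}+w(z))\circ\Theta_{x'}^{-1}$ is $C^2$ with values in $H^1_0(\Omega)$. Apply $\mu_j\partial_{\mu_j}$ and $-\bar\mu_j\partial_{x_{j,m}}$ to this map at $z'=z$, and call the results $Y_{j0}$ and $Y_{jm}$.

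For $m\ge1$, on the support of $\tilde\zeta_{il}$, the function $Y_{jm}$ equals $\delta_{ij}\bar\mu_j\partial_mu_z$ plus a term of norm $O(\mu)$. We rescale, and integrate by parts in the term containing $w(z)$. For $0\le l,m\le N$ this gives
\[
\int\tilde\zeta_{il}Y_{jm}=\delta_{ij}\delta_{lm}+O(|z-z_0|)+o(1).
\]
This matrix is invertible if $\mathcal U$ is small. The corresponding derivatives of $F/2$ are $I'(u_z)Y_{jm}$. So $F'(z)=0$ if and only if all $c_{il}$ vanish.

The same matrix shows that the $Y_{jm}$ form a basis of a complement of $X\circ\Theta_x^{-1}$. At a critical point, the Hessian of $\mathcal F$ is therefore the pull-back of $I''(u_z)$ by an isomorphism. Indeed, this is the chain rule for smooth directions in $X$, and it extends by density. Since $F''/2$ is the Schur complement of $\mathcal F_{ww}$, (i) follows.

\emph{Step 4: proof of {\rm(ii)}.} Write $x_i=x_{i,n}+\bar\mu_i\xi_i$ and $\mu_i=\bar\mu_i(1+\sigma_i)$. Uniformly for small $(\xi,\sigma)$,
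\[
\int(u_n\circ\Theta_x-V_z)\zeta_{il}\to\int\big(U_{0,1}(\cdot+\xi_i)-U_{0,1+\sigma_i}\big)\zeta_l .
\]
The limit has a nondegenerate zero at the origin. By Brouwer degree, all the left sides vanish at some $(\xi_n,\sigma_n)\to0$. For the corresponding parameter $z_n'$, the function $u_n\circ\Theta_{x_n'}-V_{z_n'}$ lies in $X$ and tends to zero. By the uniqueness in Step 1 it equals $w(z_n')$.
\end{proof}

\begin{Prop}\label{uniq}
{\rm(a)} If solutions $u_n$ with $\e_n\to0$ satisfy \eqref{dec}, then $(a,\bar\omega)$ is a critical point of $\Phi_k$ and $\Phi_k(a,\bar\omega)\ge0$.

{\rm(b)} Let $\mathbf a=(a,\bar\omega)\in T_k$ be nondegenerate. For small $\e$ there is a nondegenerate solution $u_{\mathbf a,\e}$ which satisfies \eqref{dec} with limit $\mathbf a$ as $\e\to0$. Every sequence as in {\rm(a)} with limit $\mathbf a$ equals $u_{\mathbf a,\e_n}$ for large $n$.
\end{Prop}

\begin{proof}
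(a) Apply Proposition \ref{red} with $\tau=\tau_n$. Then $F$ has critical points $z_n'\to z_0$. The $(x,\omega)$-derivatives of \eqref{exp} give $\nabla\Phi_k(a,\bar\omega)=0$. With $\phi=\Phi_k(a,\bar\omega)$, the $s$-derivative gives
\begin{equation}\label{rate}
qB\e_n\tau_n^{q-2}\to2A^2\phi\quad(N\ge5),\qquad16\pi^2\e_n\log\frac1{\tau_n}\to A^2\phi\quad(N=4).
\end{equation}
In particular $\phi\ge0$.

(b) Now $\phi>0$. Define $\tau_\e$ by
\[
qB\e\tau_\e^{q-2}=2A^2\phi\quad(N\ge5),\qquad16\pi^2\e\log\frac1{\tau_\e}=A^2\phi-\e h(\mathbf a)+8\pi^2\e\quad(N=4),
\]
and apply Proposition \ref{red} with $\tau=\tau_\e$. If $N\ge5$, then $\tau^{-2}F\to A^2(e^{2s}\Phi_k-\frac{2\phi}qe^{qs})$ in $C^2$. Since $q<2$, the limit has a nondegenerate critical point at $z_0$.

If $N=4$, then in $C^2$
\[
\tau^{-2}F=e^{2s}\big(A^2(\Phi_k-\phi)-\e(h-h(\mathbf a))+8\pi^2\e(2s-1)\big)+O(\e^2).
\]
Let $\xi$ be local coordinates for $(x,\omega)$ centred at $\mathbf a$. Since $\mathbf a$ is nondegenerate, every critical point of $F$ in a fixed small neighbourhood of $z_0$ has $\xi=O(\e)$. Put $\xi=\sqrt\e\,\xi'$. Then
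\[
\e^{-1}\tau^{-2}F\to e^{2s}\Big(\frac{A^2}2\Phi_k''(\mathbf a)(\xi',\xi')+8\pi^2(2s-1)\Big)\quad\text{in }C^2\text{ for }|\xi'|\le1 .
\]
The only critical point of this limit is the origin, and it is nondegenerate.

So in all dimensions $F$ has exactly one critical point in a fixed neighbourhood of $z_0$. This point is nondegenerate and tends to $z_0$. It defines $u_{\mathbf a,\e}$.

Finally let $u_n$ be as in (a), with limit $\mathbf a$. We claim that $\tau_n/\tau_{\e_n}\to1$. For $N\ge5$ this is \eqref{rate}. For $N=4$, \eqref{rate} shows that for $\tau=\tau_n$ the error in \eqref{exp} is $O(\tau_n^2\e_n^2)$. At $z_n'$ the $\xi$-derivative then gives $\xi=O(\e_n)$, and the $s$-derivative gives
\[
16\pi^2\e_n\log\frac1t=A^2\phi-\e_nh(\mathbf a)+8\pi^2\e_n+O(\e_n^2).
\]
Since $t/\tau_n\to1$, the claim follows. Proposition \ref{red}(ii), applied with $\tau=\tau_{\e_n}$, now gives $u_n=u_{\mathbf a,\e_n}$.
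\end{proof}

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}\label{s4}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
Let $\mathbf a\in T_0$. By (H1) and the implicit function theorem, for small $\e$ there is exactly one solution $u_{\mathbf a,\e}$ near $\mathbf a$ in $H^1_0(\Omega)$, and it is nondegenerate. Together with Proposition \ref{uniq}, this attaches a family $u_{\mathbf a,\e}$ to each element of $\mathcal T=\bigcup_{k\ge0}T_k$. The set $\mathcal T$ is countable, because its points are isolated. A family determines its limit, so any two families differ for small $\e$.

Let $u_n$ be solutions with $\e_n\to0$. We claim that along a subsequence
\begin{equation}\label{one}
u_n=u_{\mathbf a,\e_n}\quad\text{for a fixed }\mathbf a\in\mathcal T .
\end{equation}
If $(u_n)$ is bounded in $L^\infty$, a subsequence converges in $H^1_0(\Omega)$. The limit is nonzero by the Sobolev inequality, so it lies in $T_0$ and \eqref{one} holds. If $(u_n)$ is unbounded, \eqref{one} follows from Propositions \ref{blow} and \ref{uniq} and from (H2).

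Suppose that $\mathcal T=\{\mathbf a_1,\mathbf a_2,\dots\}$ is infinite. Choose $\e_n\to0$ such that $u_{\mathbf a_n,\e_n}\ne u_{\mathbf a_j,\e_n}$ for all $j<n$. The sequence $u_{\mathbf a_n,\e_n}$ then violates \eqref{one}. So $\mathcal T$ is finite. By \eqref{one} again, its families contain all solutions for small $\e$. This proves the formula.

For the parity, consider the compact map $K_\e(u)=(-\Delta)^{-1}(u_+^p+\e u_+)$ on $C(\bar\Omega)$. Its fixed points are $0$ and the solutions of \eqref{BN}. Fix a small $\e_0>0$. By Proposition \ref{blow}, all fixed points with $\e\ge\e_0$ lie in one large ball. So the Leray-Schauder degree of $id-K_\e$ on this ball does not depend on $\e\ge\e_0$.

For $\e>\lambda_1$ and $\sigma>0$, the equation $u=K_\e(u)+\sigma(-\Delta)^{-1}1$ has no solution, as testing with the first eigenfunction shows. Hence the degree is $0$. For $\e=\e_0$, the homotopy $\sigma K_\e$, $0\le\sigma\le1$, shows that the fixed point $0$ has index $1$. At each positive solution $K_\e$ is differentiable and $id-K_\e'$ is invertible, so the index is $\pm1$. These indices add up to $-1$, and therefore $\mathcal N(\e_0)$ is odd.
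\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
We use the parametric transversality theorem. It says that if $0$ is a regular value of a $C^1$ map $f(\psi,v)$ between separable Banach manifolds, and $f(\psi,\cdot)$ is Fredholm of index zero, then $0$ is a regular value of $f(\psi,\cdot)$ for a residual set of $\psi$.

Move any of the domains in question with velocity $\theta$. Hadamard's formula is
\begin{equation}\label{had}
\delta G(x,y)=-\delta H(x,y)=\int_{\partial\Omega}\partial_\nu G(x,\cdot)\,\partial_\nu G(y,\cdot)\,\theta\cdot\nu .
\end{equation}
It gives $\delta E_k=-\int_{\partial\Omega}(\partial_\nu g)^2\theta\cdot\nu$, where $g=\sum\Lambda_iG(x_i,\cdot)$. The derivative of $\delta E_k$ in a direction $(\dot x,\dot\Lambda)\ne0$ is
\[
-2\int_{\partial\Omega}\partial_\nu g\,\partial_\nu\dot g\;\theta\cdot\nu,\qquad\dot g=\sum_i\big(\dot\Lambda_iG(x_i,\cdot)+\Lambda_i\dot x_i\cdot\nabla_xG(x_i,\cdot)\big).
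\]
By Hopf's lemma $\partial_\nu g<0$. The function $\dot g$ has a singularity and vanishes on $\partial\Omega$. By unique continuation, $\partial_\nu\dot g$ vanishes on no open piece of $\partial\Omega$. So the integral is nonzero for some $\theta$.

Thus the gradients of $E_k$ and of $\Phi_k$ at a given point are submersions as functions of $\psi$. For a residual set of $\psi$, all critical points of all $E_k$ and all $\Phi_k$ are therefore nondegenerate. By \eqref{lagr}, a critical point of $\Phi_k$ at level zero would give a whole ray of critical points of $E_k$. This proves (H2).

For (H1), pull the equation with $\e=0$ back to $\Omega$. Let $u$ be a solution, and let $\varphi\neq0$ lie in the kernel of its linearization. The $\psi$-derivative of the equation, paired with $\varphi$, equals $\int_{\partial\Omega}\partial_\nu u\,\partial_\nu\varphi\;\theta\cdot\nu$ up to sign. For the same two reasons as above, this is nonzero for some $\theta$. The linearization is self-adjoint and Fredholm, so the full derivative is onto and the transversality theorem applies.
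\end{proof}

\begin{Rem}\label{locgen}\rm
The proof of (H2) works unchanged for a Lipschitz domain whose boundary has a smooth open piece, with $\psi$ supported near a point of that piece.
\end{Rem}

\section{Proofs of Theorem \ref{th3} and Theorem \ref{th4}}\label{s5}

\subsection{A perturbed cylinder}
Gladiali and Grossi \cite{GG} perturbed a strip to obtain solutions with many critical points. We use a similar idea for the Robin function.

Let $G_{\mathcal C}$ be the Green's function of $\mathcal C=\{(y_1,y'):|y'|<1\}$. For $|y'|=1$ put $K(y_1)=(\partial_\nu G_{\mathcal C}(0,y))^2$. The function $K$ is even, positive and exponentially decaying. So convolution with $K$ acts on polynomials by a triangular matrix with positive diagonal, and it preserves parity. Given an odd $n$, there is thus an even polynomial $f$ of degree $n+1$, with positive leading coefficient, such that
\[
(K*f')(s)=\prod_{|j|\le(n-1)/2}(s-j).
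\]
Choose $L>n$ so that $f(s)>f(s')$ whenever $s>L$ and $|s'|<s$. For small $\eta>0$ put
\[
\Omega_\eta=\{\varrho<0\},\qquad\varrho(y)=|y'|^2+\eta f(y_1)-1 .
\]
On the boundary $y\cdot\nabla\varrho=2+\eta(y_1f'-2f)\ge1$. So $\Omega_\eta$ is smooth, bounded and strictly star-shaped, and $T_0=\emptyset$. For $n\ge3$ it is not convex, since $f$ is not. The next lemma is proved in Section \ref{s6}.

\begin{Lem}\label{cyl}
In $\Omega_\eta$ the following hold as $\eta\to0$.

{\rm(a)} $\eta^{-1}\partial_1R(se_1)$ converges in $C^1[-L,L]$ to a positive multiple of $(K*f')(s)$.

{\rm(b)} $\partial_sG(se_1,s'e_1)\le-c$ for $-L\le s'<s\le L$, with $c$ independent of $\eta$.

{\rm(c)} $\partial_l^2R(se_1)>0$ for $l\ge2$ and $|s|\le L$.
\end{Lem}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
Let $(x,\omega)$ be any critical point of $\Phi_k$, and put $g=\sum\omega_jG(x_j,\cdot)$. For a unit vector $e$, let $\lambda=\max_jx_j\cdot e$, attained at $x_i$. Suppose that $e\perp e_1$ and $\lambda>0$, or that $e=\pm e_1$ and $\lambda\ge L$.

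The reflection $y\mapsto y^\lambda$ in $\{y\cdot e=\lambda\}$ then maps $\bar\Omega_\eta\cap\{y\cdot e>\lambda\}$ into $\Omega_\eta$. In this cap $w(y)=g(y^\lambda)-g(y)$ is superharmonic. It is positive on the curved boundary, and it vanishes on the plane, where the poles cancel. By Hopf's lemma,
\[
0<\partial_ew(x_i)=\omega_i^{-1}\,e\cdot\nabla_{x_i}\Phi_k(x,\omega),
\]
a contradiction. Hence, after relabelling, $x_j=s_je_1$ with $-L<s_1<\dots<s_k<L$.

Suppose that $k\ge2$. The equation for $s_k$ is $\omega_k\partial_1R(x_k)=2\sum_{j<k}\omega_j\partial_sG(s_ke_1,x_j)$. By Lemma \ref{cyl}(a) and (b) it implies $\omega_1\le C\eta\omega_k$. Symmetrically, the equation for $s_1$ implies $\omega_k\le C\eta\omega_1$. Here $C$ does not depend on $k$, so this is impossible for small $\eta$.

Finally, $\Phi_1=R>0$. On the axis, by symmetry, $\nabla R$ is parallel to $e_1$ and the Hessian of $R$ is diagonal. By (a) and (c), $R$ has exactly $n$ critical points, all nondegenerate. So $\Omega_\eta$ is nondegenerate, and Theorem \ref{th1} gives $\mathcal N(\e)=n$.
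\end{proof}

\subsection{A ball with needles}
We arrange a chain of peaks converging to a boundary point of a ball. Each peak sits in a cup made of thin needles. To keep the domain star-shaped, the cups must be open towards the centre of the star. The attraction of the preceding peak keeps each later peak from leaving through the opening.

The parameters are chosen in this order: $L$ large, $\eta$ small, $T$ large, $\delta$ small. Let $m(y)=y_N-\frac\eta2|y|^2$. The ball $\BB=\{m>0\}$ has Green's function and Robin function
\begin{equation}\label{G0}
G_0(x,y)=c_N\Big(|x-y|^{2-N}-\big(|x-y|^2+4m(x)m(y)\big)^{\frac{2-N}2}\Big),\qquad R_0=c_N(2m)^{2-N}.
\end{equation}
For $i,j\ge0$ put
\[
r_j=L^{-j},\quad z_j=r_j(e_N-e_1),\quad y_*=e_1+\eta e_N\in\BB,\quad b_j=\frac{y_*-z_j}{|y_*-z_j|},\quad g_{ij}=\frac{r_ir_j}{\max(r_i,r_j)^N}.
\]
For $i\ne j$ we have $G_0\approx g_{ij}$ on $B_{r_i/4}(z_i)\times B_{r_j/4}(z_j)$. Also $R_0\approx g_{jj}=r_j^{2-N}$ on $B_{r_j/4}(z_j)$. The constants here depend only on $N$.

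Let $Q_j$ be the closed cylinder with centre $z_j$, axis $b_j$, radius $\delta r_j$ and height $2T\delta r_j$. Its top is the face nearer to $y_*$. Put $h_j=\delta r_j/T$. Let $\mathcal W_j$ be the union of an $h_j$-net of the bottom, with $O(T^{N-1})$ points, and an $h_j$-net of the rim of the top, with $O(T^{N-2})$ points. Define $\rho$ by
\begin{equation}\label{rho}
\rho^{N-3}=\delta^{2N-4}\,T^{\frac52-N},
\end{equation}
so that $\rho\le\delta^2$. For $w\in\mathcal W_j$ define a ray and a needle by
\begin{align*}
\ell_w&=\BB\cap\{w+t(w-y_*):t\ge0\},\\
K_w&=\bar\BB\cap\{w'+t(w'-y):t\ge0,\ |w'-w|\le\rho r_j,\ |y-y_*|\le\rho\}.
\end{align*}
Let $\Omega$ be $\BB$ with all the needles removed.

For large $j$, the $N$-th component of $w'-y$ is at most $-\eta/2$. Hence $t\le Cr_j$ on $K_w$ for all $j$, with $C=C(L,\eta)$. So the needles accumulate only at $0\in\partial\BB$, and $\Omega$ is open. For fixed $w'$, the points $w'+t(w'-y)$ form a convex cone. A half-line from a point of $B_\rho(y_*)$ which enters this cone stays in it. So $\Omega$ is star-shaped with respect to $B_\rho(y_*)$, and therefore Lipschitz.

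Let $Q_j'$ be the set of points of $Q_j$ at distance at least $h_j$ from every $\ell_w$, $w\in\mathcal W_j$. For small $\delta$ it is a compact subset of $\Omega$ containing $z_j$. The rays from the rim run along the side of $Q_j$, with deviation $o(h_j)$ as $\delta\to0$. So each point of $\partial Q_j'$ lies on the top, or within $2h_j$ of a ray $\ell_w$ with $w\in\mathcal W_j$.

Put $D=G_0-G$, so that $D(x,x)=R(x)-R_0(x)$. The next lemma is proved in Section \ref{s6}. Its constants may depend on $L$ and $\eta$, but not on $i,j,\delta$. Only $C_T$ depends on $T$.

\begin{Lem}\label{needle}
For small $\delta$, for $x\in Q_j'$ and for $y\in Q_i'$ with $i\ne j$, we have:

{\rm(a)} $|D(x,y)|\le C_T\delta^2|i-j|\,g_{ij}$;

{\rm(b)} $-\delta g_{jj}\le D(x,x)\le C_T\delta g_{jj}$, and $D(z_j,z_j)\le C\delta T^{1/2}g_{jj}$;

{\rm(c)} $D(x,x)\ge c\,\delta T^{3/2}g_{jj}$ if $x$ is within $2h_j$ of some $\ell_w$, $w\in\mathcal W_j$.

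\noindent These estimates persist under sufficiently $C^3$-small perturbations of $\partial\BB$ near a fixed point of $\partial\BB\cap\{y_1>0\}$.
\end{Lem}

\begin{proof}[\textbf{Proof of Theorem \ref{th4}}]
By Remark \ref{locgen}, we can make such a perturbation so that (H2) holds. The perturbed ball is convex, so $\Omega$ is still star-shaped with respect to a ball. Pohozaev's identity is valid in Lipschitz domains, because the nontangential maximal function of $\nabla u$ lies in $L^2(\partial\Omega)$ by \cite{JK}. Hence $T_0=\emptyset$, and $\Omega$ is nondegenerate.

Fix $k\ge1$, and let $(x,\omega)$ minimize $E_k$ on $Q_0'\times\dots\times Q_{k-1}'\times\overline{\Sigma_k}$. Since $g_{ij}=L^{-N|i-j|/2}\sqrt{g_{ii}g_{jj}}$, the matrix $M_k$ is positive definite. So the minimum $\phi$ is positive. No $\omega_j$ vanishes, because increasing a zero component slightly would decrease $E_k$ and increase $\sum\omega_i^q$. Therefore \eqref{lagr} holds. We shall show that every $x_j$ is interior to $Q_j'$.

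\emph{Step 1: the weights.} We claim that
\begin{equation}\label{ratio}
2L^{1-N}\le\omega_{j+1}/\omega_j\le L^{-N/2}.
\end{equation}
By \eqref{lagr}, $\omega_{j+1}/\omega_j\ge G(x_j,x_{j+1})/R(x_{j+1})$. By \eqref{G0} and Lemma \ref{needle}, this quotient equals $(N-2)2^{\frac N2-1}L^{1-N}$, up to a factor as close to $1$ as we like. This gives the lower bound.

Suppose that the upper bound fails, and let $j$ be the largest index for which it does. Divide the $(j+1)$-st equation in \eqref{lagr} by $\omega_{j+1}r_{j+1}^{2-N}$. The term containing $R$ is then at least $c(N)$. By the lower bound in \eqref{ratio}, the sum over $i\le j$ is at most $CL^{1-N}\omega_j/\omega_{j+1}\le CL^{1-N/2}$. By the maximality of $j$, the sum over $i>j+1$ is at most $CL^{-1-N/2}$. The $j$-th equation gives $\phi\,\omega_j^{q-2}\le Cr_j^{2-N}$. As $q\le2$, the right side is therefore at most $CL^{(2-q)N/2+2-N}=CL^{-q}$. These constants depend only on $N$, so we have a contradiction for large $L$.

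From \eqref{ratio} we also obtain
\begin{equation}\label{sum}
\sum_{i\ne j}|i-j|\,\omega_ig_{ij}\le C\omega_jg_{jj}.
\end{equation}

\emph{Step 2: the force on a peak.} Put $\varphi_j=\omega_jR_0-2\sum_{i\ne j}\omega_iG_0(\cdot,x_i)$. We claim that on $Q_j$
\begin{equation}\label{force}
|\nabla\varphi_j|\le C\omega_jr_j^{1-N},\qquad b_j\cdot\nabla\varphi_j\ge cL^{-N/2}\omega_jr_j^{1-N}.
\end{equation}
The first bound follows from \eqref{sum}. For the second, consider first the model case in which $\eta=0$, $x_i=z_i$, and the gradient is taken at $z_j$. Then $b_j$ is a positive multiple of $(1+r_j)e_1-r_je_N$. From \eqref{G0} we get $b_j\cdot\nabla R_0\ge cr_j^{2-N}$ and
\[
-b_j\cdot\nabla G_0(\cdot,z_i)\ge cr_jr_i^{-N}\quad(i<j),\qquad|\nabla G_0(\cdot,z_i)|\le Cr_ir_j^{-N}\quad(i>j).
\]
By \eqref{ratio}, the indices $i>j$ contribute at most $CL^{-1-N/2}\omega_jr_j^{1-N}$ in absolute value. All other terms are positive. One of them is at least $cL^{-N/2}\omega_jr_j^{1-N}$: the term $i=j-1$ if $j\ge1$, and the term $R_0$ if $j=0$. This proves the model case for large $L$.

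Now pass to small $\eta$, and move each point within its cylinder, with $T\delta$ small. By \eqref{G0} and interior estimates for harmonic functions, the $i$-th term changes by $o(1)\omega_ig_{ij}/r_j$, uniformly in $i$ and $j$. So \eqref{sum} gives \eqref{force}.

\emph{Step 3: the cups hold.} The point $x_j$ minimizes on $Q_j'$ the function
\[
\tilde\varphi_j(y)=\omega_jR(y)-2\sum_{i\ne j}\omega_iG(y,x_i)=\varphi_j(y)+\omega_jD(y,y)+2\sum_{i\ne j}\omega_iD(y,x_i).
\]
By Lemma \ref{needle}, \eqref{sum} and \eqref{force}, for $y\in\partial Q_j'$ we have
\[
\frac{\tilde\varphi_j(y)-\tilde\varphi_j(z_j)}{\delta\,\omega_jg_{jj}}\ge\begin{cases}cT-CT^{1/2}-C_T\delta,&\text{if $y$ is on the top},\\ cT^{3/2}-CT-C_T\delta,&\text{otherwise}.\end{cases}
\]
Both bounds are positive if $T$ is large and then $\delta$ is small. These choices do not depend on $j$ or $k$. So each $x_j$ is interior, and $(x,\omega)\in T_k$. Proposition \ref{uniq}(b) gives the $k$-peak solutions.
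\end{proof}

\begin{Rem}\rm
Fix $k$. All the minimizers above are interior, and this persists under locally uniform convergence of the Green's functions. Exhaust $\Omega$ by smooth strictly star-shaped domains and apply Theorem \ref{th2}. This gives a smooth, strictly star-shaped, nondegenerate domain with $T_k\ne\emptyset$.
\end{Rem}

\section{The estimates on Green's functions}\label{s6}

\begin{proof}[\textbf{Proof of Lemma \ref{cyl}}]
Let $x$ stay in a fixed small neighbourhood of $[-L,L]e_1$. Since $\Omega_\eta\subset\{|y'|<2\}$, we have $G(x,y)\le Ce^{-c|y_1|}$ away from the pole. Moreover $D^2\varrho\ge-C\eta$, while on the boundary $|\nabla\varrho|\ge1/|y|\ge c\eta^{1/(n+1)}$. So $\Omega_\eta$ has exterior tangent balls of radius one. A barrier then gives $|\partial_\nu G(x,y)|\le Ce^{-c|y_1|}$ on $\partial\Omega_\eta$. By harmonicity in $x$, the $x$-derivatives obey the same bound.

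The domains converge smoothly to $\mathcal C$ on compact sets. Hence $H$ and $\partial_\nu G$ converge locally, with their $x$-derivatives, to those of $\mathcal C$. Taking $\theta$ constant in \eqref{had} gives
\begin{equation}\label{gradR}
\nabla R(x)=\int_{\partial\Omega_\eta}(\partial_\nu G(x,y))^2\,\nu\,dS .
\end{equation}
Here $\nu_1\,dS=\frac\eta2f'(y_1)(1-\eta f(y_1))^{\frac{N-3}2}dy_1\,d\sigma$, where $d\sigma$ is the surface measure of $\mathbb S^{N-2}$. So (a) follows by dominated convergence.

Reflection in $\{y_1=s\}$ and Hopf's lemma give $\partial_sG_{\mathcal C}(se_1,s'e_1)<0$ for $s>s'$. This derivative tends to $-\infty$ at the diagonal. So (b) follows from the convergence of $H$.

For (c) we follow Grossi \cite{Gr}. By \eqref{gradR}, $\partial_l^2R=2\int\partial_\nu G\;\partial_\nu\partial_{x_l}G\;\nu_l$. For $x$ on the axis, $\partial_{x_l}G(x,\cdot)$ is odd in $y_l$. It is positive for $y_l>0$, being a multiple of the Poisson kernel of the half-domain. Since $\nu_l$ has the sign of $y_l$, Hopf's lemma shows that the integrand is positive for $y_l\neq0$.
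\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{needle}}]
We begin with the geometry. Let $w\in\mathcal W_l$. The ray $\ell_w$ lies in $\{|z|\le Cr_l\}$, and it meets $\partial\BB$ at an angle bounded below. The needle $K_w$ contains the $\rho r_l$-neighbourhood of $\ell_w$ in $\BB$, and it lies within $C\rho r_l$ of $\ell_w$. The line through $y_*$ and $z_l$ has slope $(\eta-r_l)/(1+r_l)$. Comparing slopes, we get $\operatorname{dist}(\ell_w,Q_j)\ge c\max(r_j,r_l)$ for $l\ne j$. Also, by \eqref{G0},
\begin{equation}\label{two}
G_0(x,z)\approx\frac{m(x)m(z)}{|x-z|^{N-2}\,(|x-z|+m(z))^2}\qquad\text{in }\BB\times\BB .
\end{equation}
In particular $G_0(x,z)\le Cg_{jl}$ for $x\in Q_j$, $z\in\ell_w$ and $l\neq j$.

Let $\sigma_l$ be $(\rho r_l)^{N-3}$ times the sum of the length measures on the rays $\ell_w$, $w\in\mathcal W_l$. Put $\sigma=\sum\sigma_l$. We claim that for $y\in\bigcup_iQ_i'$ and $x\in\Omega$,
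\begin{equation}\label{born}
0\le D(x,y)\le C\int G_0(x,z)G_0(z,y)\,d\sigma(z).
\end{equation}
The function $D(\cdot,y)$ is harmonic in $\Omega$ with boundary values $G_0(\cdot,y)$, and the integral is superharmonic in $x$. So it is enough to bound the integral below by $cG_0(x,y)$ for $x\in K_w$, $w\in\mathcal W_l$.

Put $\varkappa=\rho r_l$. Within distance $C\varkappa$ of such a point $x$, there is a segment of $\ell_w$ of length $\varkappa$ on which $m(z)\ge c(m(x)+\varkappa)$. On this segment $|x-z|\le\frac12|x-y|$, and \eqref{two} gives
\[
G_0(x,z)\ge c\varkappa^{2-N}\frac{m(x)}{m(z)},\qquad G_0(z,y)\ge c\,\frac{m(z)}{m(x)}\,G_0(x,y).
\]
The segment has $\sigma$-measure at least $\varkappa^{N-2}$. This proves \eqref{born}.

(a) The mass of $\sigma_l$ is at most $C_T\rho^{N-3}r_l^{N-2}$. For $x\in Q_j'$,
\[
\int G_0(x,z)\,d\sigma_j(z)\le C_T(\rho r_j)^{N-3}h_j^{3-N}\le C_T\delta^{N-1}.
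\]
So the levels $l=i$ and $l=j$ contribute at most $C_T\delta^{N-1}g_{ij}$ to \eqref{born}. Any other level contributes at most $C_T\rho^{N-3}r_l^{N-2}g_{il}g_{jl}$. Now $r_l^{N-2}g_{il}g_{jl}=L^{-N\kappa}g_{ij}$, where $\kappa$ is the distance from $l$ to the interval with endpoints $i$ and $j$. Summing over $l$ gives (a).

(b) Take $y=x$ in \eqref{born}. As before, the levels $l\ne j$ contribute at most $C_T\rho^{N-3}g_{jj}$. The level $j$ contributes at most
\[
C(\rho r_j)^{N-3}\sum_{w\in\mathcal W_j}\operatorname{dist}(x,\ell_w)^{5-2N}.
\]
By \eqref{rho}, this is at most $C_T\delta g_{jj}$ on $Q_j'$. For $x=z_j$, the rays from the rim are at distance at least $\delta r_j/2$, and those from the bottom at distance at least $T\delta r_j/2$. The bound then becomes
\[
C\rho^{N-3}\delta^{5-2N}\big(T^{N-2}+T^{4-N}\big)g_{jj}\le C\delta T^{1/2}g_{jj}.
\]

(c) Within distance $4h_j$ of $x$, the needle contains a cylinder $K'$ of radius $\rho r_j$ and length $h_j$. As $N\ge4$, its capacity is at least $c(\rho r_j)^{N-3}h_j$. On $K'$ we have $G_0(\cdot,x)\ge ch_j^{2-N}$. Let $v$ be the capacitary potential of $K'$ in $\BB$. Comparing $\Omega$ with $\BB\setminus K'$ and using the maximum principle, we get
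\[
D(x,x)\ge ch_j^{2-N}v(x)\ge ch_j^{4-2N}\operatorname{cap}(K')\ge c\,\delta T^{N-\frac52}g_{jj}.
\]
This gives (c), since $N\ge4$.

Finally, consider a small perturbation $\psi$ as in the statement. The perturbed domains lie in $\R^N_+$. So for $x\in Q_j'$ we have $G(x,\cdot)\le Cr_j$ near the perturbed piece of the boundary, and hence $|\partial_\nu G(x,\cdot)|\le Cr_j$ on that piece. By \eqref{had}, the change of $D$ on $Q_j'\times Q_i'$ is at most $C\|\psi\|_{C^3}r_ir_j\le C\|\psi\|_{C^3}g_{ij}$, for all $i$ and $j$. So (a)--(c) persist if $\|\psi\|_{C^3}$ is small enough in terms of $\delta$.
\end{proof}

\appendix
\section{Basic estimates on sums of bubbles}\label{app}

We keep the notation of Section \ref{s3}.

\begin{Lem}\label{A1}
For $z$ in a fixed small ball around $z_0$, and for every $j$,
\begin{equation}\label{der}
|\partial_z^jV_z|\le C_jV_z\quad\text{in }\Omega,\qquad\|\partial_z^jV_z\|\le C_j .
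\end{equation}
In $C^2$ with respect to $z$, the residual $I_x'(V_z)\in H^{-1}(\Omega)$ is $O(\tau(\mu^{1/2}+\e))$, and $2(I(W_z)-\beta_k)$ has the expansion on the right of \eqref{exp}.
\end{Lem}

\begin{proof}
Write $U_i=U_{x_i,\mu_i}$, $PU_i=U_i-\varphi_i$ and $\Lambda_i=t\omega_i$. The function $\varphi_i/\Lambda_i$ is harmonic, and its boundary values are smooth in $(x_i,\mu_i^2)$. By the maximum principle,
\begin{equation}\label{phi}
0\le\varphi_i\le U_i,\qquad\varphi_i=A\Lambda_iH(x_i,\cdot)+O(\tau\mu^2).
\end{equation}
On compact subsets of $\Omega$ we have $PU_i\ge cU_i\ge c\tau$, and all derivatives of $\varphi_i$ are $O(\tau)$. Near $a_i$ the function $U_i\circ\Theta_x$ does not depend on $x$. This gives \eqref{der} on compact sets.

Near $\partial\Omega$ we have $\Theta_x=id$, and we differentiate $PU_i(y)=\int G(y,\xi)U_i^p(\xi)\,d\xi$. Near $\xi=x_i$ we integrate by parts to move the $x$-derivatives onto $G$, and use $|\nabla_\xi^jG|\le C_jG$. All remaining derivatives of $U_i^p$ are $O(U_i^p)$. This gives the pointwise bound. The bound in $H^1$ near $\partial\Omega$ then follows from Caccioppoli's inequality.

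Let $I^0$ be the functional $I$ with $\e=0$. Near $x_i$ we have $W_z^p-\sum U_j^p=O(\tau U_i^{p-1})$, and away from the centres this difference is $O(\tau^p)$. Its $L^{2N/(N+2)}$ norm is therefore $O(\tau\mu)$. This gives the first estimate in
\begin{equation}\label{c0}
\|(I^0)'(W_z)\|=O(\tau\mu),\qquad I^0(W_z)=\beta_k+\frac{A^2}2E_k(x,\Lambda)+O(\tau^2\mu).
\end{equation}
The second is the classical energy expansion \cite{Rey,BLR,MP}, in which the boundary enters only through \eqref{phi}. Direct integration with \eqref{phi} also gives
\begin{equation}\label{l2}
\int_\Omega W_z^2=\begin{cases}Bt^q+O(\tau^2),&N\ge5,\\ 16\pi^2\sum_i\Lambda_i^2\log\frac1{\Lambda_i}+\sum_{i,j}L_{ij}(x)\Lambda_i\Lambda_j+O(\tau^3),&N=4.\end{cases}
\end{equation}
Here $L_{ij}=A^2\int G(x_i,\cdot)G(x_j,\cdot)$ for $i\neq j$, and $L_{ii}$ is the finite part of this integral plus a constant. These functions are smooth in $x$. The main term for $N=4$ has the form $t^2(16\pi^2\log\frac1t+h(x,\omega))$, and this defines $h$.

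For $N\ge5$ we have $\e\le C\mu$. So in all dimensions the error in \eqref{l2} contributes $O(\tau^2\mu)$ to $I(W_z)$. By \eqref{der}, the remainder in the expansion of $I(W_z)$ and the function $(I^0_x)'(V_z)$ have uniformly bounded $z$-derivatives of every order. We apply the interpolation inequality
\[
\|f\|_{C^2}\le C_j\|f\|_{C^0}^{1-2/j}\|f\|_{C^j}^{2/j}
\]
with $j$ large. It turns the $C^0$ bounds $\tau^2\mu$ and $\tau\mu$ into the $C^2$ bounds $\tau^2\mu^{1/2}$ and $\tau\mu^{1/2}$.

The remaining part of the residual is $-\e J_xV_z$. By \eqref{der}, its $C^2$ norm is at most $C\e\|V_z\|_{L^{2N/(N+2)}}$. This is $O(\e\tau)$ for $N=4,5$. For $N\ge6$ it is $O(\e\mu^2|\log\mu|)=O(\tau\mu)$.
\end{proof}

\begin{Lem}\label{A2}
For small $\tau$ and $\e$, the form $I''(V_{z_0})$ restricted to $X$ has a uniformly bounded inverse.
\end{Lem}

\begin{proof}
Otherwise there are $\tau_n,\e_n\to0$ and $w_n\in X$ with $\|w_n\|=1$ and $I''(V_{z_0})w_n=\sum c_{il}\zeta_{il}+o(1)$ in $H^{-1}$. The $c_{il}$ are bounded, since the $\zeta_{il}$ are uniformly linearly independent in $H^{-1}$. Rescale at $a_i$. Any weak limit $w\in D^{1,2}(\R^N)$ satisfies
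\[
-\Delta w-pU_{0,1}^{p-1}w=\sum_lc_l\zeta_l,\qquad\int w\zeta_l=0 .
\]
Testing with $Z_m$ gives $c_m=0$. The kernel of this operator in $D^{1,2}(\R^N)$ is spanned by $Z_0,\dots,Z_N$ (see \cite{Rey}), so $w=0$. Hence $\int V_{z_0}^{p-1}w_n^2\to0$, and $I''(V_{z_0})(w_n,w_n)\to1$. But this quantity is $o(1)$, because $w_n\in X$.
\end{proof}

\end{document}
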